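\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\inn}[1]{\langle#1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\LARGE\bf Hyperbolic harmonic morphisms\\[1mm] from their boundary values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
We give an elementary proof of the theorem of Baird and Wood that a real-analytic
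\emph{horizontally conformal submersion} on an open subset of $\RR^3$ extends to a
\emph{harmonic morphism on an open subset of hyperbolic $4$-space}.
We then find all such extensions that are real analytic across the boundary.
\end{center}

\section*{Introduction}

A complex-valued function on a Riemannian manifold is a \emph{harmonic morphism} if it
pulls back local harmonic functions to harmonic functions. Equivalently, it is harmonic
and its gradient is null. These two equations form an overdetermined system, so it is not
obvious which boundary values a solution can take.

The main result of Baird and Wood (2003, Section 13), which first appeared in Baird and
Wood (1998), settles this question for real-analytic submersions at the boundary at
infinity of hyperbolic $4$-space: the only condition is that the boundary map should also
have null gradient. Their proof passes from the boundary map to a shear-free ray
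congruence, then to a Hermitian structure, and then to a complex surface in the twistor
space $\CC P^3$. It obtains harmonicity from the contact structure of $\CC P^3$ and the
description of harmonic morphisms by superminimal fibres (Wood 1992). Baird and Pantilie
(2007) generalized the result to curved boundaries, again by twistor methods.

Our aim is to prove the theorem by calculus alone. We keep from Baird and Wood the idea of
making the extension constant along null lines. The new step is to write down the
direction of its gradient. This is visibly null, and one differentiation along the lines
gives the Laplacian.

Section \ref{sec:eq} sets out the equations, and Section \ref{sec:ext} contains the whole
existence proof. In Section \ref{sec:uniq} we prove uniqueness and deduce the main result,
Theorem \ref{th:main}. The bijection in that theorem depends on an orientation convention,
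which is present in the construction of Baird and Wood but not in their statement. We make
it explicit, and show that without it a map on a connected set has at most two extensions,
which are mirror images. An example in Section \ref{sec:ex} shows that they can differ.
Earlier work is discussed further in the `Notes and comments' at the end.

\section{Hyperbolic harmonic morphisms and null planes}\label{sec:eq}

Give $\RR^4$ the coordinates $(x_0,x_1,x_2,x_3)$ and its standard orientation. Identify
$\RR^3$ with the hyperplane $x_0=0$, and put $e_0=(1,0,0,0)$ and $\pa_0=\pa/\pa x_0$. The
symbols $\grad$, $\Delta$ and $\na_X$ denote the Euclidean gradient, Laplacian and
directional derivative. We extend the Euclidean inner product $\inn{\ ,\ }$ to $\CC^4$ by
complex \emph{bilinearity}.

A complex-valued function $\phi$ on an open subset of $\RR^3$ or $\RR^4$ is
\emph{horizontally weakly conformal} if
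\begin{equation}\label{eq:null}
\inn{\grad\phi,\grad\phi}=0 .
\end{equation}
This says that the real and imaginary parts of $\grad\phi$ are orthogonal and of equal
length. So, if $\dd\phi$ is nowhere zero, $\phi$ is a submersion, called a
\emph{horizontally conformal submersion}.

The hyperbolic metric $x_0^{-2}\sum\dd x_j^2$ on $\RR^4\setminus\RR^3$ has Laplacian
$x_0^2\Delta-2x_0\pa_0$. Harmonic morphisms are exactly the horizontally weakly conformal
harmonic maps (Fuglede 1978, Ishihara 1979). Thus $\phi$ is a \emph{hyperbolic harmonic
morphism} if and only if it satisfies \eqref{eq:null} and
\begin{equation}\label{eq:harm}
x_0\,\Delta\phi=2\,\pa_0\phi .
\end{equation}
If $\phi$ is smooth across $\RR^3$, both equations hold there too, by continuity.

A \emph{null plane} is a two-dimensional subspace $\Pi$ of $\CC^4$ on which $\inn{\ ,\ }$
vanishes; equivalently, $\Pi=\Pi^\perp$.

\begin{lemma}\label{lem:trace}
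If a symmetric endomorphism $H$ of $\CC^4$ preserves a null plane $\Pi$, then
$\tr H=2\tr(H|_\Pi)$.
\end{lemma}

\begin{proof}
The inner product identifies $\CC^4/\Pi$ with the dual of $\Pi$. By symmetry, the map
induced by $H$ on this quotient is the transpose of $H|_\Pi$.
\end{proof}

The following standard terms are needed only for the orientation convention. An almost
Hermitian structure $J$ on an open subset of $\RR^4$ is equivalent to a smooth field of
null planes, namely its $(0,1)$-tangent spaces $\Pi=\{X+\ii JX:X\in\RR^4\}$. It is
\emph{Hermitian}, or integrable, if $\Pi$ is closed under Lie brackets. It is
\emph{positive} if orthonormal bases of the form $(X,JX,Y,JY)$ are positively oriented. A
function $\phi$ is holomorphic with respect to $J$ if $\dd\phi(\Pi)=0$. Following Baird and
Pantilie (2007), we call $\phi$ \emph{positive} if it is holomorphic with respect to some
positive Hermitian structure.

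\section{Extension along null lines}\label{sec:ext}

Let $f=f_1+\ii f_2:A^3\to\CC$ be a real-analytic horizontally conformal submersion on an
open subset of $\RR^3$. Set
\[
Z=\grad f,\qquad
U=\frac{\grad f_1\times\grad f_2}{|\grad f_1\times\grad f_2|},\qquad
L=e_0+\ii U,\qquad
b=-\inn{Z,\na_UU}.
\]
Fix $p\in A^3$, and extend $f$ and these quantities to holomorphic functions of $y$ near
$p$ in $\CC^3$. The identities $\inn{Z,Z}=\inn{Z,U}=0$ and $\inn{U,U}=1$ persist, so
$\Pi=\spn\{Z,L\}$ is a null plane. Since $Z$ is a gradient,
$\na_ZZ=\frac12\grad\inn{Z,Z}=0$, and hence $\inn{Z,\na_ZU}=0$. Also
$\inn{U,\na_XU}=0$ for every $X$. The vectors of $\CC^3$ orthogonal to both $Z$ and $U$
are the multiples of $Z$, so that
\[
\na_ZU=\lambda Z
\]
for some function $\lambda$.

The map $\Psi(t,y)=y+tL(y)$ is the identity on $\{t=0\}$, and $L$ is transverse to that
hyperplane. Therefore $\Psi$ is biholomorphic near $(0,p)$, and we can define a
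holomorphic function $\phi$ near $p$ in $\CC^4$ by $\phi(\Psi(t,y))=f(y)$, that is,
\begin{equation}\label{eq:def}
\phi\bigl(t,\;y+\ii t\,U(y)\bigr)=f(y).
\end{equation}

\begin{proposition}\label{prop:exist}
The function $\phi$ satisfies \eqref{eq:null} and \eqref{eq:harm}. On a ball about $p$ in
$\RR^4$, it is a positive submersion which extends $f$.
\end{proposition}

\begin{proof}
We evaluate derivatives of $\phi$ at $\Psi(t,y)$, and $Z,U,L,b,\lambda$ at $y$. The
differential of $(t,y)\mapsto f(y)$ is non-zero, with kernel spanned by $\pa/\pa t$, $Z$
and $U$. Hence $\dd\phi$ is non-zero, with kernel spanned by their images under $\dd\Psi$:
\begin{equation}\label{eq:ker}
L,\qquad (1+\ii t\lambda)Z,\qquad U+\ii t\,\na_UU .
\end{equation}
The non-zero vector $N=Z+tbL$ lies in $\Pi$, so it is null and orthogonal to the first two
of these. Its inner product with the third is $\ii t\inn{Z,\na_UU}+\ii tb=0$. Consequently
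\begin{equation}\label{eq:grad}
\grad\phi=qN=q\,(Z+tbL)
\end{equation}
for a nowhere-zero holomorphic function $q(t,y)$. This proves \eqref{eq:null}.

Let $H$ be the Hessian of $\phi$, so that $HX=\na_X\grad\phi$. Taking the gradient of
\eqref{eq:null}, and differentiating \eqref{eq:grad} with respect to $t$ with $y$ fixed,
we obtain
\[
HN=0,\qquad HL=\frac{\pa q}{\pa t}\,N+qb\,L .
\]
Thus $H$ preserves $\Pi=\spn\{N,L\}$ and has trace $qb$ on it. By Lemma \ref{lem:trace},
$\Delta\phi=2qb$. The $e_0$-component of \eqref{eq:grad} is $\pa_0\phi=tqb$. Since $x_0=t$,
this proves \eqref{eq:harm}.

Finally, the first two vector fields in \eqref{eq:ker} span $\Pi$ and annihilate $\phi$.
They commute, because $\pa/\pa t$ and $Z$ do. So, on a ball about $p$ in $\RR^4$, the
planes $\Pi$ define a Hermitian structure for which $\phi$ is holomorphic. It is positive
because $(e_0,U,\grad f_1,\grad f_2)$ is positively oriented at $p$.
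\end{proof}

\section{Uniqueness and the boundary correspondence}\label{sec:uniq}

Let $r(x_0,x_1,x_2,x_3)=(-x_0,x_1,x_2,x_3)$ be the reflection in $\RR^3$. Composition with
$r$ preserves both \eqref{eq:null} and \eqref{eq:harm}, and does not change boundary values.

\begin{proposition}\label{prop:two}
Let $A^3\subset\RR^3$ be open, and let $\psi$ be a real-analytic submersion which satisfies
\eqref{eq:null} and \eqref{eq:harm} on a neighbourhood of $A^3$ in $\RR^4$.
\begin{itemize}
\item[\rm(i)] We have $\pa_0\psi=0$ on $A^3$, and $\psi|_{A^3}$ is a horizontally conformal
submersion.
\item[\rm(ii)] If $A^3$ is connected, any other such submersion $\chi$ with
$\chi|_{A^3}=\psi|_{A^3}$ equals $\psi$ or $\psi\circ r$ near $A^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Expand $\psi=\sum_{k\ge0}\psi_k\,x_0^k$, where the $\psi_k$ are real-analytic functions on
$A^3$, and put $\psi_{-1}=0$. Equation \eqref{eq:harm} becomes
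\begin{equation}\label{eq:rec}
k(k-3)\,\psi_k=-\Delta\psi_{k-2}\qquad(k\ge1).
\end{equation}
In particular $\psi_1=0$. Hence $\grad\psi_0=\grad\psi$ on $A^3$; this vector is null and
non-zero, which proves (i).

By \eqref{eq:rec}, $\psi_0$ determines the coefficients of even order, and $\psi_3$
determines those of odd order. The coefficient of $x_0^4$ in \eqref{eq:null} gives
\[
9\psi_3^2=-16\psi_2\psi_4-2\inn{\grad\psi_0,\grad\psi_4}-\inn{\grad\psi_2,\grad\psi_2},
\]
so $\psi_0$ also determines $\psi_3^2$. Thus $(\chi_3-\psi_3)(\chi_3+\psi_3)=0$. By
analyticity and connectedness, one factor vanishes identically. In the first case $\chi$
has the same expansion as $\psi$, and in the second it has the same expansion as
$\psi\circ r$.
\end{proof}

Positivity removes the ambiguity.

\begin{proposition}\label{prop:pos}
If the map $\psi$ of Proposition \ref{prop:two} is positive, then near each $p\in A^3$ it
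equals the function $\phi$ defined by \eqref{eq:def} with $f=\psi|_{A^3}$.
\end{proposition}

\begin{proof}
Let $\psi$ be holomorphic for a positive Hermitian structure $J$ with $(0,1)$-tangent
spaces $\Pi'$. Then $\grad\psi\in(\Pi')^\perp=\Pi'$, so $J$ sends the real part of
$\grad\psi$ to the imaginary part. On the plane orthogonal to these two vectors, $J$ is the
quarter-turn whose sense is fixed by positivity. It follows that $\Pi'$ is real analytic,
and that $\Pi'=\spn\{Z,L\}$ along $A^3$, where $\grad\psi=Z$.

Extend $\psi$ and $\Pi'$ holomorphically near $p$ in $\CC^4$. Then $\Pi'$ remains null,
closed under brackets and annihilated by $\dd\psi$. For sections $X,Y,W$ of $\Pi'$, the
expression $\inn{\na_XY,W}$ is therefore symmetric in $X,Y$ and skew in $Y,W$, and so
vanishes. Thus $\na_XY\in(\Pi')^\perp=\Pi'$, which means that the leaves of $\Pi'$ are open
subsets of affine planes. The leaf through a point $y\in A^3$ near $p$ then contains
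$y+tL(y)$ for small $t$. As $\psi$ is constant on leaves, $\psi(\Psi(t,y))=f(y)$. By
analytic continuation this holds for all complex $(t,y)$ near $(0,p)$, so $\psi=\phi$.
\end{proof}

The theorem of Baird and Wood is parts (i) and (ii) of the following statement. Part (iii)
describes what happens when no orientation is fixed.

\begin{theorem}\label{th:main}
Let $A^3$ be an open subset of $\RR^3$. Let $\mathcal H$ be the set of germs at $A^3$ of
real-analytic complex-valued submersions, defined on neighbourhoods of $A^3$ in $\RR^4$,
which are hyperbolic harmonic morphisms off $\RR^3$.
\begin{itemize}
\item[\rm(i)] Every real-analytic horizontally conformal submersion $f:A^3\to\CC$ extends
to a positive real-analytic submersion $\phi:A^4\to\CC$, where $A^4\subset\RR^4$ is open and
$A^4\cap\RR^3=A^3$, such that $\phi$ is a hyperbolic harmonic morphism on
$A^4\setminus\RR^3$.
\item[\rm(ii)] The restriction to $A^3$ of any germ in $\mathcal H$ is a horizontally
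conformal submersion. Restriction is a bijection from the positive germs in $\mathcal H$ to
the real-analytic horizontally conformal submersions $A^3\to\CC$.
\item[\rm(iii)] If $A^3$ is connected, the germs in $\mathcal H$ which restrict to $f$ are
precisely those of $\phi$ and $\phi\circ r$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $p\in A^3$, Proposition \ref{prop:exist} gives an extension of $f$ and a Hermitian
structure on a ball $B_p\subset\RR^4$ centred at $p$, with $B_p\cap\RR^3\subset A^3$. By
construction, their germs at any point of $B_p\cap\RR^3$ depend only on the germ of $f$ at
that point. If two of the balls meet, their intersection is convex and meets $\RR^3$, so
the extensions and the Hermitian structures agree on it by analytic continuation. This
proves (i) with $A^4=\bigcup_pB_p$.

Part (ii) follows from (i) and Propositions \ref{prop:two}(i) and \ref{prop:pos}. Part (iii)
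follows from (i) and Proposition \ref{prop:two}(ii).
\end{proof}

\begin{remark}\label{rem:wording}
Baird and Wood state the bijection for submersions which are `hyperbolic harmonic', and do
not mention positivity in the statement. Harmonic \emph{morphisms} must be meant, since
$x_1+2\ii x_2$ is a hyperbolic harmonic submersion whose boundary values are not
horizontally conformal. The extensions which they construct are positive. Example
\ref{ex:helix} shows that restriction is not injective if positivity is omitted.
\end{remark}

\section{Examples}\label{sec:ex}

Both maps below come from Baird and Wood (2003, Section 15), the second after a translation
in $x_0$. Write $x_2+\ii x_3=\rho\,\mathrm e^{\ii\theta}$.

\begin{example}
Let $f=-\ii x_1+\rho$ on $\{\rho>0\}$; its fibres are circles. Here $U=\pm(0,-x_3,x_2)/\rho$,
so that $x_0^2+x_2^2+x_3^2=\rho(y)^2$ at $x=\Psi(t,y)$. Hence \eqref{eq:def} gives
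\[
\phi=-\ii x_1+\sqrt{x_0^2+x_2^2+x_3^2}\,.
\]
In this case $\phi\circ r=\phi$, so $f$ has only one extension in $\mathcal H$.
\end{example}

\begin{example}\label{ex:helix}
On $\{x_2>0\}\subset\RR^4$, put $u=x_0+1$, $s=\sqrt{u^2+\rho^2}$ and
\[
\psi=-\ii x_1+s-\ln(u+s)+\ln(x_2-\ii x_3).
\]
The components of $\grad\psi$ in cylindrical coordinates are
\[
\pa_0\psi=\frac{x_0}{s},\qquad
\frac{\pa\psi}{\pa x_1}=-\ii,\qquad
\frac{\pa\psi}{\pa\rho}=\frac{\rho^2+u}{s\rho},\qquad
\frac1\rho\frac{\pa\psi}{\pa\theta}=-\frac{\ii}{\rho}.
\]
Their squares sum to zero, because $x_0^2\rho^2+(\rho^2+u)^2=(1+\rho^2)s^2$. Both
logarithms are Euclidean harmonic functions, so $\Delta\psi=\Delta s=2/s$, and
\eqref{eq:harm} holds. But $\pa_0\psi$ is not an odd function of $x_0$. Therefore $\psi$ and
$\psi\circ r$ define distinct germs in $\mathcal H$ with the same boundary values.
\end{example}

\section{Notes and comments}
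{\small

\noindent\emph{Section} \ref{sec:ext}

\smallskip\noindent
1. Formula \eqref{eq:def} is the extension of Baird and Wood (1998, 2003), written in
complex coordinates. They transport $f$ along light rays in Minkowski space and then
continue analytically. Equation \eqref{eq:grad} and Lemma \ref{lem:trace} replace the
remainder of their argument: the propagation of the shear-free condition, the twistor
surface, the contact form and the superminimality criterion. The Hermitian structure plays
no part in our verification of \eqref{eq:null} and \eqref{eq:harm}.

\smallskip\noindent
2. The theorem of Baird and Pantilie (2007) applies locally to every analytic conformal
$3$-manifold, with hyperbolic space replaced by the $\mathcal H$-space of LeBrun (1982).
Their proof uses the contact structure on the space of isotropic geodesics, its
identification with a twistor space, and the results of Wood (1992). Our argument treats
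only the flat boundary considered by Baird and Wood.

\smallskip\noindent
3. For a direct treatment of the relation between conformal foliations and shear-free ray
congruences, see Baird and Wehbe (2009). For their relation to Hermitian structures by way
of CR geometry, see Baird and Eastwood (2010).

\smallskip\noindent
4. By \eqref{eq:def}, a fibre $\gamma$ of $f$, parametrized by arc length, generates a
ruled surface $(t,\gamma+\ii t\gamma')$ in $\CC^4$ on which $\phi$ is constant. Up to a
change of signature, these are the extremal surfaces in anti-de Sitter space found by
Mikhailov (2003). His right- and left-moving waves are analogous to $\phi$ and
$\phi\circ r$.

\bigskip\noindent\emph{Section} \ref{sec:uniq}

\smallskip\noindent
The recursion \eqref{eq:rec}, with its two free coefficients, is the usual expansion of a
harmonic function at conformal infinity; see, for example, Graham and Zworski (2003). The
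fact that an integrable field of null planes has flat leaves, proved again in Proposition
\ref{prop:pos}, is standard and appears in Baird and Wood (2003, Section 4). Uniqueness
among positive extensions is stated explicitly by Baird and Pantilie (2007). Theorem
\ref{th:main}(iii) is consistent with the theorem of Wood (1992), which associates a
Hermitian structure of one orientation or the other to a submersive harmonic morphism from
an orientable Einstein $4$-manifold to a Riemann surface. Our proof does not use that
theorem.
}

\section{References}
{\small\parindent=-2em\leftskip=2em\par\leavevmode\par\vspace{-\baselineskip}

Baird, P. and Eastwood, M. (2010). CR geometry and conformal foliations. arXiv:1011.4717.

Baird, P. and Pantilie, R. (2007). Harmonic morphisms on heaven spaces. arXiv:0709.0672.

Baird, P. and Wehbe, M. (2009). Shear-free ray congruences on curved space-times.
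arXiv:0909.0241.

Baird, P. and Wood, J. C. (1998). Harmonic morphisms, conformal foliations and shear-free
ray congruences. \emph{Bull. Belg. Math. Soc.}, \textbf{5}, 549--64. arXiv:dg-ga/9603005.

Baird, P. and Wood, J. C. (2003). Harmonic morphisms and shear-free ray congruences.
arXiv:math/0306390.

Fuglede, B. (1978). Harmonic morphisms between Riemannian manifolds.
\emph{Ann. Inst. Fourier (Grenoble)}, \textbf{28} (2), 107--44.

Graham, C. R. and Zworski, M. (2003). Scattering matrix in conformal geometry.
\emph{Invent. Math.}, \textbf{152}, 89--118.

Ishihara, T. (1979). A mapping of Riemannian manifolds which preserves harmonic functions.
\emph{J. Math. Kyoto Univ.}, \textbf{19}, 215--29.

LeBrun, C. R. (1982). $\mathcal H$-space with a cosmological constant.
\emph{Proc. Roy. Soc. London Ser. A}, \textbf{380}, 171--85.

Mikhailov, A. (2003). Nonlinear waves in AdS/CFT correspondence. arXiv:hep-th/0305196.

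Wood, J. C. (1992). Harmonic morphisms and Hermitian structures on Einstein $4$-manifolds.
\emph{Internat. J. Math.}, \textbf{3}, 415--39.

}

\end{document}
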